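# Genuine CP Violation vs. Matter Effect to All Orders: Which Asymmetries Can Matter Fake?

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which neutrino–antineutrino asymmetries the matter effect can produce by itself in experiments with a common $L/E$ and a common profile shape. The number of neutrinos, their masses and mixings, and the shape are arbitrary, and no adiabatic or perturbative approximation is made. The only input is the integrated strength $\Phi$ of the matter potential. We prove that the probabilities of CP-conserving models, as functions of $\Phi$, are dense in the set of entire functions of exponential type at most one with values in $[0,1]$. This gives a necessary and sufficient test of CP conservation for any number of baselines, which we solve in closed form for two and three probabilities. The matter-induced asymmetry is at most $\sin\Phi$, and its part beyond first order is at most $\Phi-\sin\Phi$. We also obtain the largest residue that survives a subtraction with $n$ baselines. These three bounds are sharp in every channel. For baselines like those of Hyper-Kamiokande and DUNE, the three-flavor predictions with $\delta=\pm\pi/2$ can be faked at each baseline separately, but no CP-conserving model in our class fakes both.

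## I. Introduction

A difference between $P(\nu_\alpha\to\nu_\beta)$ and $P(\bar\nu_\alpha\to\bar\nu_\beta)$ in vacuum would establish leptonic CP violation [1]. Accelerator beams cross the earth, however, and the matter potential [2] creates such a difference even if CP is conserved.

Minakata and Nunokawa [3] studied the competition between the two effects. They assumed three flavors, a particular mass hierarchy and adiabatic propagation, and they worked to first order in the potential. They obtained the asymmetry as one genuine term plus two matter terms, and estimated each in the parameter regions then allowed. The genuine effect was at most about 1%, and they concluded that new methods were needed to isolate it.

Much more accurate three-flavor formulas are now available [4], as is the exact dependence on the phase $\delta$ for any profile [5]. Bounds on the asymmetry in four-neutrino schemes were derived in Ref. [6]. Bernabéu and Segarra [7] decomposed the asymmetry in uniform matter into a genuine and a matter-induced component. The size of the second component still depends on the model.

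Other work eliminates the matter effect by comparing baselines [8,9]. Arafune, Koike and Sato [8] observed that it cancels at first order between two experiments with equal $L/E$. Schwetz and Segarra [10] proposed a test of T violation at equal energy, assuming constant density and nearly standard frequencies.

The work closest to ours is that of Cheng, Kelly, Knobbe and Machado [11]. They apply the subtraction of Ref. [8] to probabilities reconstructed without an oscillation model at Hyper-Kamiokande (HK) and DUNE. They assume that the matter effect is linear in the column density, and check this on the three-flavor benchmark. The expansion parameter is about $0.7$ at DUNE. A model-independent exclusion of CP conservation therefore needs control of the higher orders in every competing model.

We supply this control by answering two questions:

(1) How large can the fake asymmetry be, before and after subtraction, and is any channel protected?

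(2) Exactly which sets of measured probabilities are compatible with CP conservation?

In Sec. II we define the models. In Sec. III we characterize their probabilities, which answers question (2). In Sec. IV we answer question (1). In Sec. V we derive closed-form conditions. In Sec. VI we give magnitudes and treat unequal profile shapes, and in Sec. VII we work out a three-flavor example. Section VIII concludes, and the Appendix derives the probabilities used in the example. All numbers are evaluations of formulas given in the text.

## II. The CP Asymmetry and the Class of Models

Consider $N$ neutrino flavors, with $N$ arbitrary, and put $s=x/L$. The Hamiltonian in this variable is $K+LV(Ls)$, where

$$K=\frac{L}{2E}\,U\,\mathrm{diag}(m_1^2,\dots,m_N^2)\,U^\dagger$$

and $V$ is the Hermitian potential matrix. Antineutrinos have $K^*$ and $-V^*$.

Let $\mathrm{spr}\,V$ be the largest eigenvalue of $V$ minus the smallest, and define

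$$\Phi=\int_0^L \mathrm{spr}\,V(x)\,dx,\qquad W(s)=\frac{LV(Ls)}{\Phi}. \tag{1}$$

With standard interactions, $V=\mathrm{diag}(a+b,b,b,0,\dots,0)$, where $a=\sqrt2G_FN_e$ and $b=-G_FN_n/\sqrt2$. In the earth $N_n\le2N_e$, so $\mathrm{spr}\,V=a$ for any number of sterile neutrinos. For electron fraction $1/2$,

$$\Phi=\int_0^L a\,dx\simeq0.193\,\frac{\text{mean density}}{\mathrm{g/cm^3}}\,\frac{L}{1000\ \mathrm{km}} .$$

With nonstandard interactions, $\Phi$ is multiplied by an upper bound on $\mathrm{spr}\,V/a$.

A *model* consists of a Hermitian matrix $K$, an integrable Hermitian $W(s)$ with $\int_0^1\mathrm{spr}\,W\,ds\le1$, and a channel $\alpha\to\beta$. It is *CP conserving* if $K$ and $W$ are real after a rephasing of the flavors.

We compare experiments with strengths $0<\Phi_1<\dots<\Phi_n$ and the same $K$ and $W$, that is, with the same $L/E$ and the same profile shape. The shape need not be known. The requirement that it be common is relaxed in Sec. VI.

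Let $S_z$ solve

$$i\,\frac{dS_z}{ds}=\bigl[K+zW(s)\bigr]S_z,\qquad S_z(0)=1 . \tag{2}$$

For real $z$ put $F(z)=|S_z(1)_{\beta\alpha}|^2$, and define $G(z)$ in the same way from $K^*$ and $W^*$. The neutrino and antineutrino probabilities are

$$P_k=F(\Phi_k),\qquad \bar P_k=G(-\Phi_k).$$

Their difference splits exactly as

$$\Delta P_k\equiv P_k-\bar P_k=\mathcal G(\Phi_k)+\mathcal M(\Phi_k), \tag{3}$$

where

$$\begin{aligned}\mathcal G(z)&=\tfrac12\,[F(z)+F(-z)-G(z)-G(-z)],\\ \mathcal M(z)&=\tfrac12\,[F(z)-F(-z)+G(z)-G(-z)].\end{aligned}$$

The genuine part $\mathcal G$ changes sign with the CP phases, and $\mathcal G(0)$ is the vacuum asymmetry. The matter part $\mathcal M$ is odd in $z$. For uniform matter this is the splitting of Ref. [7].

If CP is conserved, then $F=G$ and $\mathcal G=0$. All $2n$ probabilities are then values of one function, at the points $\pm\Phi_k$. We say that data *can be faked* if CP-conserving models reproduce them to arbitrary accuracy.

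## III. Neutrino Evolution as a Function of the Amount of Matter

Let $\mathcal B$ be the set of entire functions $F$ such that $0\le F\le1$ on the real axis and $|F(z)|\le Ce^{|\mathrm{Im}\,z|}$ for some $C$. By the Phragmén–Lindelöf theorem one may take $C=1$ [12]. Hence $\mathcal B$ is convex and compact under locally uniform convergence. It is invariant under $F\to1-F$ and $z\to-z$.

**Lemma 1.** *In every model $F,G\in\mathcal B$. This remains true if $K$ depends on $s$.*

*Proof.* Subtract from $W(s)$ the midpoint of its spectrum. For real $z$ this changes $S_z$ only by a phase, and now $\|W\|=\frac12\mathrm{spr}\,W$. The Dyson series shows that $A(z)=S_z(1)_{\beta\alpha}$ is entire. A solution $\psi$ of Eq. (2) obeys

$$\frac{d}{ds}\|\psi\|^2=2\,\mathrm{Im}\,z\,\langle\psi|W|\psi\rangle ,$$

so $|A(z)|\le e^{|\mathrm{Im}\,z|/2}$. Thus $F(z)=A(z)\overline{A(\bar z)}$ belongs to $\mathcal B$. The same argument applies to $G$. ∎

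By convexity, all the constraints below also hold after averaging over $L/E$, provided one weight is used for all beams and baselines. In particular they hold when fast oscillations are averaged out, as in Ref. [3].

Lemma 1 is the only restriction that CP conservation leaves.

**Theorem 1.** *Every $F\in\mathcal B$ is a limit, uniformly on bounded real intervals, of probabilities of CP-conserving models. These models can be chosen with uniform matter and a flavor-diagonal $W$ whose entries are $0$ and $1$. Consequently, data can be faked if and only if some $F\in\mathcal B$ satisfies*

$$F(\Phi_k)=P_k,\qquad F(-\Phi_k)=\bar P_k\qquad(k=1,\dots,n).$$

*Proof.* We combine Levitan's periodization [13], the factorization used in quantum signal processing [14], and a Feynman–Peres clock [15].

*Step 1: trigonometric polynomials.* Let $\mathcal T_M\subset\mathcal B$ consist of the functions $T(z)=\sum_{|k|\le M}t_ke^{ikz/M}$ with $0\le T\le1$ on the real axis. Given $F\in\mathcal B$, put

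$$\varphi(x)=\frac{\sin^2(x/2M)}{(x/2M)^2},\qquad T(x)=\sum_{k\in\mathbb Z}(\varphi F)(x+2\pi Mk).$$

Since $\sum_k\varphi(x+2\pi Mk)=1$, we have $0\le T\le1$ and

$$|T(x)-F(x)|\le1-\varphi(x)\le\frac{x^2}{12M^2}. \tag{4}$$

The function $\varphi F$ is integrable and has exponential type at most $1+1/M$. By the Paley–Wiener theorem, its continuous Fourier transform vanishes at frequencies of modulus $\ge1+1/M$. The Fourier coefficients of $T$ are proportional to this transform at the frequencies $k/M$. Hence $T\in\mathcal T_M$.

*Step 2: factorization.* Put $\zeta=e^{-iz/M}$. The Fejér–Riesz theorem writes a nonnegative trigonometric polynomial of degree at most $M$ as the squared modulus of a polynomial of degree at most $M$. Thus $1-T=|p_1(\zeta)|^2$ and $T=|p_2(\zeta)|^2$.

The vector $p=(p_1,p_2)^T=\sum_{k=0}^Mv_k\zeta^k$ has unit norm for $|\zeta|=1$. The coefficient of $\zeta^M$ in $\|p\|^2$ therefore vanishes, which means $v_0^\dagger v_M=0$. Choose $Q_M\in SU(2)$ such that $Q_M^\dagger v_0$ is a multiple of $e_2$ and $Q_M^\dagger v_M$ is a multiple of $e_1$. With $Z=\mathrm{diag}(\zeta,1)$, the vector $Z^{-1}Q_M^\dagger p$ is a polynomial of degree at most $M-1$, again of unit norm. By induction,

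$$p=Q_MZ\,Q_{M-1}Z\cdots Z\,Q_0\,e_1,\qquad Q_r\in SU(2). \tag{5}$$

*Step 3: real pulses.* In Euler angles, each $Q_r$ is a product of three rotations generated by the real matrices $\sigma_z$ and $\sigma_x$. So there is a continuous real symmetric matrix $\kappa(s)$ that vanishes outside $M+1$ short intervals at $s=r/M$ and generates $Q_r$ in the $r$th interval. Let their total length be $\epsilon$, and put $\Pi=\mathrm{diag}(1,0)$.

Let $\psi(s)$ evolve from $e_1$ under $\kappa(s)+z\Pi$. If the potential is switched off during the pulses and rescaled between them, the final state is exactly (5). This modification has integrated norm $2|z|\epsilon$. Duhamel's formula then gives $\|\psi(1)-p\|\le2|z|\epsilon$.

*Step 4: a constant mass matrix.* Take a spin $j$ with the usual basis $|m\rangle$, in which $J_x$ is real. On $N=2(2j+1)$ flavors define

$$K=\pi J_x\otimes1+\sum_m|m\rangle\langle m|\otimes\kappa(s_m),\qquad W=1\otimes\Pi,$$

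where $s_m=\pi^{-1}\arccos(m/j)$. Both matrices are real and constant. Adding a multiple of the identity to $K$ makes all squared masses positive.

In the state $\chi(s)=e^{-i\pi sJ_x}|j\rangle$, the operator $J_z/j$ has mean $\cos\pi s$ and variance at most $1/(2j)$. The vector $\chi\otimes\psi$ solves Eq. (2) up to a residual whose squared norm is at most

$$\sum_m|\chi_m(s)|^2\,\|\kappa(s_m)-\kappa(s)\|^2 .$$

By Chebyshev's inequality and uniform continuity, this tends to zero uniformly in $s$ as $j\to\infty$. Moreover $\chi(1)$ equals $|-j\rangle$ up to a phase. By Duhamel's formula, the probability of $|j\rangle\otimes e_1\to|-j\rangle\otimes e_2$ tends to $|\psi_2(1)|^2$, uniformly in real $z$.

Choosing $M$, then $\epsilon$, then $j$ proves the first assertion. The criterion follows from it, Lemma 1 and the compactness of $\mathcal B$. ∎

The criterion reduces to a finite problem with a known error. Measure the misfit of a function by its largest deviation from the $2n$ data. Let $D$ be the infimum of the misfit over all CP-conserving models, and let $D_M$ be its minimum over $\mathcal T_M$. Theorem 1 and Eq. (4) give

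$$D_M-\frac{\Phi_n^2}{12M^2}\le D\le D_M. \tag{6}$$

Finding $D_M$ is a semidefinite program. Indeed, $T\in\mathcal T_M$ exactly when $T$ and $1-T$ are positive semidefinite Hermitian forms in $(1,\zeta,\dots,\zeta^M)$. For $\Phi_n=0.7$, two $21\times21$ matrices determine $D$ to about $10^{-4}$.

## IV. The Matter Effect to All Orders

Define the divided-difference weights

$$w_k=\prod_{l\ne k}\frac1{\Phi_k^2-\Phi_l^2},$$

with $w_1=1$ if $n=1$. The combination $\sum_kw_k\Delta P_k/\Phi_k$ cancels the terms of $\mathcal M$ of order less than $2n-1$. The next theorem bounds the sum of all the remaining terms.

**Theorem 2.** *Let $\Phi_n\le\pi/2$. In every model, CP conserving or not,*

$$\left|\sum_kw_k\frac{\mathcal M(\Phi_k)}{\Phi_k}\right|\le\left|\sum_kw_k\frac{\sin\Phi_k}{\Phi_k}\right|\le\frac1{(2n-1)!}. \tag{7}$$

*The first inequality is sharp in every channel, already for three flavors with a real mass matrix and the standard potential.*

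*Proof.* By Lemma 1, $\mathcal M$ is odd, entire, bounded by one on the real axis, and $O(e^{|\mathrm{Im}\,z|})$. Integrate $\mathcal M(t)/[(t^2-z^2)\cos t]$ over the circles $|t|=r\pi$ with integer $r\to\infty$. The integrand is $O(r^{-2})$, so the residues sum to zero. With $t_l=(l+\frac12)\pi$ this gives

$$\frac{\mathcal M(z)}z=\sum_{l\ge0}(-1)^l\mathcal M(t_l)\,h_l(z^2), \tag{8}$$

where

$$h_l(u)=\frac{2\cos\sqrt u}{t_l^2-u}=\frac2{t_l^2}\prod_{m\ne l}\Bigl(1-\frac u{t_m^2}\Bigr).$$

For $u\le\pi^2/4$ each factor in the product is nonnegative, linear and decreasing. Hence $(-1)^rh_l^{(r)}(u)\ge0$ for all $r$.

The sum $\sum_kw_kh_l(\Phi_k^2)$ is a divided difference. It equals $h_l^{(n-1)}(\xi)/(n-1)!$ at some intermediate point $\xi$, so it has the same sign for every $l$. The left side of (7) is therefore largest when $(-1)^l\mathcal M(t_l)=1$ for all $l$. These are the values of $\sin z$, which proves the first inequality.

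Equation (8) for $\sin z$ reads $\sin\sqrt u/\sqrt u=\sum_lh_l(u)$. The modulus of each derivative of this function therefore decreases on $[0,\pi^2/4]$. At $u=0$ the derivative of order $n-1$ has modulus $(n-1)!/(2n-1)!$. This proves the second inequality.

For sharpness, concentrate the matter in a slab at $s=1/2$ whose width tends to zero.

For $\nu_\mu\to\nu_e$, decouple $\nu_\tau$ and take $K=\frac{2\pi}{3\sqrt3}(\sigma_z+\sqrt2\sigma_x)$ on $(\nu_e,\nu_\mu)$. Then $e^{-iK/2}=\frac12[1-i(\sigma_z+\sqrt2\sigma_x)]$. The amplitude is

$$-\frac{i}{2\sqrt2}\bigl[(1-i)e^{-iz}+1+i\bigr],$$

so $F=\frac12(1-\sin z)$.

For $\nu_\mu\to\nu_\tau$, put $\nu_\pm=(\nu_\mu\pm\nu_\tau)/\sqrt2$ and take

$$K=\pi\bigl(|\nu_e\rangle\langle\nu_-|+|\nu_-\rangle\langle\nu_e|\bigr)+\frac\pi2\,|\nu_+\rangle\langle\nu_+| .$$

The state $\nu_-$ crosses the slab as $\nu_e$ and ends as $-e^{-iz}\nu_-$, while $\nu_+$ ends as $-i\nu_+$. The amplitude is $\frac12(e^{-iz}-i)$, so $F=\frac12(1+\sin z)$.

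In both examples $|\mathcal M(z)|=|\sin z|$. The survival probabilities of $\nu_e$ in the first example and of $\nu_\mu$ in the second equal $1-F$. The other channels follow from the symmetry of the profile and from exchanging $\mu$ and $\tau$. ∎

Three special cases are useful. For $n=1$,

$$|\mathcal M(\Phi)|\le\sin\Phi . \tag{9}$$

For $n=2$ and $\Phi_1\to0$,

$$|\mathcal M(\Phi)-\Phi\,\mathcal M'(0)|\le\Phi-\sin\Phi . \tag{10}$$

This is the exact worst case of a first-order treatment of the matter part. For $n=2$ in general, CP conservation implies

$$\Bigl|\Delta P_1-\frac{\Phi_1}{\Phi_2}\Delta P_2\Bigr|\le\sin\Phi_1-\frac{\Phi_1}{\Phi_2}\sin\Phi_2 . \tag{11}$$

The left side is, up to normalization, the observable of Refs. [8,11], where it is taken to vanish under CP conservation. The right side is the exact threshold that it must exceed. If CP is violated, the same threshold bounds the difference between this observable and the corresponding combination of $\mathcal G(\Phi_1)$ and $\mathcal G(\Phi_2)$.

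The examples also show that no channel is protected for all parameters. The small contamination of $\nu_\mu\to\nu_\tau$ found in Ref. [3] is a property of the parameter regions considered there.

## V. CP Conservation in the Presence of Matter: Closed Conditions

Equation (11) uses only the differences $\Delta P_k$. Stronger conditions follow if we also use the sizes of the probabilities.

### A. A comparison lemma

For real $c$ and $d\ge0$ define

$$\rho(z)=\sqrt{(z-c)^2+d^2},\qquad g=\cos\rho,\qquad \tilde g=\frac{\sin\rho}\rho . \tag{12}$$

Both $g$ and $\tilde g$ are entire, and $\frac12(1\pm g)\in\mathcal B$. If $d<\pi$, the zeros of $\tilde g$ are real and simple:

$$y_{\pm r}=c\pm\sqrt{r^2\pi^2-d^2},\qquad r=1,2,\dots$$

Such extremal functions, and the residue method below, are classical in approximation theory [12,13,16].

**Lemma 2.** *Let $d<\pi$, and let $z_1,\dots,z_m$ be distinct real points at which $\tilde g\neq0$. Put $\Omega(z)=\prod_j(z-z_j)$. Let $q$ be a real polynomial of degree at most $m-3$ such that $(y-c)\,q(y)\,\Omega(y)\ge0$ at every zero $y$ of $\tilde g$. Then, for $f=\pm(2F-1)$ with $F\in\mathcal B$,*

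$$\sum_j\frac{q(z_j)\,[f(z_j)-g(z_j)]}{\tilde g(z_j)\,\Omega'(z_j)}\ge0 . \tag{13}$$

*Proof.* On the circles $|z-c|=(r+\frac12)\pi$, a branch of $\rho$ equals $z-c+O(1/r)$. Hence $|\tilde g|\ge\mathrm{const}\cdot e^{|\mathrm{Im}\,z|}/r$ there for large $r$. The function $q(f-g)/(\tilde g\Omega)$ is then $O(r^{-2})$ on these circles, so its residues sum to zero.

At a zero $y$ of $\tilde g$ we have $g(y)=\pm1$ and $\tilde g'(y)=g(y)(y-c)/\rho(y)^2$. The residue there is

$$-\frac{[1-f(y)g(y)]\,\rho(y)^2\,q(y)}{(y-c)\,\Omega(y)}\le0 .$$

The remaining residues are the terms of (13). ∎

### B. Two and three probabilities

Attach to each probability the angle $\vartheta=2\arcsin\sqrt P\in[0,\pi]$. Place it at $z=\Phi_k$ for neutrinos and at $z=-\Phi_k$ for antineutrinos.

For three points $z_1<z_2<z_3$, put $\ell=z_3-z_1$ and $\lambda=(z_3-z_2)/\ell$. Define

$$R(u,v)=\sqrt{\lambda u^2+(1-\lambda)v^2-\lambda(1-\lambda)\ell^2}$$

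and

$$m(u,v)=\begin{cases}R(u,v),&u+v\ge\ell,\\[2pt] \max\{0,\ R(\pi-u,\pi+v)-\pi,\ R(\pi+u,\pi-v)-\pi\},&u+v<\ell.\end{cases}$$

The two expressions agree at $u+v=\ell$, where both equal $|u-(z_2-z_1)|$.

**Theorem 3.** *(a) Two probabilities can be faked if and only if $|\vartheta_1-\vartheta_2|\le|z_1-z_2|$. For a single experiment this reads*

$$\bigl|\arcsin\sqrt P-\arcsin\sqrt{\bar P}\bigr|\le\Phi . \tag{14}$$

*(b) For $\ell\le\pi$, three probabilities can be faked if and only if*

$$|\vartheta_1-\vartheta_3|\le\ell,\qquad m(\vartheta_1,\vartheta_3)\le\vartheta_2\le\pi-m(\pi-\vartheta_1,\pi-\vartheta_3). \tag{15}$$

*Proof.* By Theorem 1 we must find which values functions in $\mathcal B$ can take.

(a) The Bernstein–Szegő inequality [12] states that $f'^2+f^2\le1$ on the real axis for a real entire function of exponential type at most one that is bounded there by one. Apply it to $f=1-2F=\cos\vartheta$. It gives $|\vartheta'|\le1$ wherever $0<\vartheta<\pi$, and necessity follows by continuity. For sufficiency take $F=\sin^2(\vartheta(z)/2)$ with $\vartheta(z)$ the linear interpolant.

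(b) Fix $\vartheta_1,\vartheta_3$ with $|\vartheta_1-\vartheta_3|\le\ell$, as part (a) requires. By convexity of $\mathcal B$, the allowed values of $\vartheta_2$ form an interval. By the symmetry $F\to1-F$, it suffices to show that its lower end is $m(\vartheta_1,\vartheta_3)$. In proving the lower bound we may assume $0<\vartheta_j<\pi$: replace $F$ by $\epsilon+(1-2\epsilon)F$ and use the continuity of $m$.

Whenever $|u-v|\le\ell\le u+v$, there is a point $(c,d)$ in the plane at distances $u$ and $v$ from $(z_1,0)$ and $(z_3,0)$. The corresponding $\rho$ has $\rho(z_1)=u$ and $\rho(z_3)=v$. Since $\rho^2-z^2$ is linear in $z$, it also has $\rho(z_2)=R(u,v)$.

*Case $\vartheta_1+\vartheta_3\ge\ell$.* Take $(u,v)=(\vartheta_1,\vartheta_3)$. Then $d<\pi$ and $y_{-1}<z_1<z_3<y_1$, so Lemma 2 applies with $q=1$. For $f=1-2F$ only the term $j=2$ survives. Since $\tilde g(z_2)>0$ and $\Omega'(z_2)<0$, we get $\cos\vartheta_2\le\cos\rho(z_2)$. Hence $\vartheta_2\ge R(\vartheta_1,\vartheta_3)$. Equality holds for $F=\sin^2(\rho/2)$.

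*Case $\vartheta_1+\vartheta_3<\ell$.* Take $(u,v)=(\pi-\vartheta_1,\pi+\vartheta_3)$, which is admissible because $\ell\le\pi$. Suppose that $\rho(z_2)>\pi$. Then $d<\pi$ and

$$y_{-1}<z_1<y_1<z_2<z_3<y_2 .$$

Because $\Omega>0$ on $(z_1,z_2)$, Lemma 2 again applies with $q=1$. For $f=2F-1$ only the term $j=2$ survives, and now $\tilde g(z_2)<0$. We get $\cos(\pi+\vartheta_2)\ge\cos\rho(z_2)$, with both arguments in $[\pi,2\pi]$. Hence $\vartheta_2\ge\rho(z_2)-\pi$. Equality holds for $F=\cos^2(\rho/2)$.

The reflected argument applies to the function $\hat\rho$ built from $(u,v)=(\pi+\vartheta_1,\pi-\vartheta_3)$.

It remains to show that $\vartheta_2=0$ is attained when $\rho(z_2)\le\pi$ and $\hat\rho(z_2)\le\pi$. The entire functions $\cos(\rho/2)$ and $-\cos(\hat\rho/2)$ both equal $\sin(\vartheta_1/2)$ at $z_1$ and $-\sin(\vartheta_3/2)$ at $z_3$. At $z_2$ the first is nonnegative and the second is nonpositive. Some convex combination therefore vanishes at $z_2$, and its square is the required element of $\mathcal B$. ∎

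Equation (14) is a form of the quantum speed limit. The need for a minimum column density in matter effects was discussed in Ref. [17].

For small appearance probabilities, the upper bound in (15) becomes

$$(\pi-\vartheta_2)^2\ge\lambda(\pi-\vartheta_1)^2+(1-\lambda)(\pi-\vartheta_3)^2-(z_2-z_1)(z_3-z_2). \tag{16}$$

This form holds whenever $\vartheta_1+\vartheta_3\le2\pi-\ell$. It can be applied to $(\bar P_1,P_1,P_2)$ or to $(\bar P_2,\bar P_1,P_1)$, so one of the two beams at the longer baseline is enough.

### C. A linear inequality for all the data

**Theorem 4.** *Let $n\ge2$ and choose any $y$ with $\Phi_n<y<\pi$. Put $\rho_k=\sqrt{\Phi_k^2+\pi^2-y^2}$ and $\tilde g_k=\sin\rho_k/\rho_k$. Every CP-conserving model satisfies*

$$y\left|\sum_k\frac{w_k\,\Delta P_k}{\Phi_k\,\tilde g_k}\right|\le\sum_k\frac{w_k\,(P_k+\bar P_k-1-\cos\rho_k)}{\tilde g_k}. \tag{17}$$

*The prefactor $y$ cannot be replaced by a larger number.*

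*Proof.* In Lemma 2 take $c=0$, $d^2=\pi^2-y^2$, $f=2F-1$, the $2n$ points $\pm\Phi_k$, and $q(z)=z-b$ with $b=\pm y$. Every zero of $\tilde g$ has modulus at least $y$, so the sign condition holds. Since $\Omega'(\pm\Phi_k)=\pm2\Phi_k/w_k$, the sum in (13) equals

$$\sum_k\frac{w_k}{\tilde g_k}\Bigl[P_k+\bar P_k-1-\cos\rho_k-b\,\frac{\Delta P_k}{\Phi_k}\Bigr]. \tag{18}$$

The two signs of $b$ give (17).

For optimality, let $h(z)=\tilde g(z)/(y-z)$. On the real axis near $y$ we have $h>0$ and $g<0$. Elsewhere on the real axis $|h|\le C|\sin\rho|$ for some $C$. For small $\epsilon>0$, the function

$$f=\frac{g+\epsilon h}{\sqrt{1+C^2\epsilon^2}}$$

is therefore bounded by one, and $\frac12(1+f)\in\mathcal B$. By partial fractions, the sum (18) for this function equals $\epsilon(y-b)/\Omega(y)+O(\epsilon^2)$. This is negative for small $\epsilon$ if $b>y$. By Theorem 1, some CP-conserving model then violates (17) with prefactor $b$. ∎

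## VI. Genuine vs. Fake Asymmetry: General Magnitudes

Table 1 evaluates Theorem 2 for the two strengths used in Ref. [3]. It also does so for $\Phi=0.15$ and $0.70$, which are round values for HK and DUNE.

| $\Phi$ | Matter part, Eq. (9) | Beyond first order, Eq. (10) |
|---|---|---|
| 0.12 | 0.120 | $2.9\times10^{-4}$ |
| 0.35 | 0.343 | $7.1\times10^{-3}$ |
| 0.15 | 0.149 | $5.6\times10^{-4}$ |
| 0.70 | 0.644 | $5.6\times10^{-2}$ |

*Table 1. Largest possible matter-induced asymmetries.*

For the pair $(0.12,0.35)$, the normalized combination $(\Phi_2\Delta P_1-\Phi_1\Delta P_2)/(\Phi_2-\Phi_1)$ has a matter contamination of at most $0.0033$. This is below the 1% level singled out in Ref. [3], for every mass spectrum and every channel.

For the pair $(0.15,0.70)$, Eq. (11) reads

$$\bigl|\Delta P_1-\tfrac3{14}\Delta P_2\bigr|\le0.0114 . \tag{19}$$

Equation (17) with $y=3/2$ reads, with rounded coefficients,

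$$|\Delta P_1-0.2807\,\Delta P_2|\le0.1310\,(P_2+\bar P_2)-0.1000\,(P_1+\bar P_1)+0.0014 . \tag{20}$$

When the probabilities are near 5%, the right side of (20) is about $0.0045$.

Real experiments have somewhat different profile shapes. Suppose that experiment $k$ has shape $W_k$ instead of $W$, and put

$$\varepsilon_k=\Phi_k\int_0^1\mathrm{spr}(W_k-W)\,ds .$$

Apply Lemma 1 with $K+\Phi_kW(s)$ in place of $K$ and $\Phi_k(W_k-W)/\varepsilon_k$ in place of $W$. The points $z=0$ and $z=\varepsilon_k$ correspond to the two shapes. By the bound $|\vartheta'|\le1$, their angles differ by at most $\varepsilon_k$. Taylor's theorem for $P=\sin^2(\vartheta/2)$ then gives

$$|\text{change of }P_k|\le\varepsilon_k\sqrt{P_k(1-P_k)}+\tfrac14\varepsilon_k^2 , \tag{21}$$

and likewise for $\bar P_k$. All our necessary conditions thus extend to unequal shapes. We may take $W$ to be the shape of the longest baseline, which then needs no correction.

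## VII. Genuine vs. Fake Asymmetry: A Three-Flavor Example

We now show that standard oscillations can violate these conditions. Take the $\nu_\mu\to\nu_e$ channel in uniform matter, with $\Phi_1=0.15$, $\Phi_2=0.70$, normal ordering, and

$$s_{12}^2=0.307,\quad s_{13}^2=0.022,\quad s_{23}^2=\tfrac12,\quad \frac{\Delta m^2_{21}}{\Delta m^2_{ee}}=0.03,\quad \frac{\Delta m^2_{ee}L}{2E}=\pi .$$

Here $\Delta m_{ee}^2=\Delta m_{31}^2-s_{12}^2\Delta m_{21}^2$. The Appendix derives the probabilities in Table 2, each with an error below $5\times10^{-4}$.

| $\delta$ | $\bar P_2$ | $\bar P_1$ | $P_1$ | $P_2$ |
|---|---|---|---|---|
| $-\pi/2$ | 0.0172 | 0.0280 | 0.0611 | 0.0774 |
| $+\pi/2$ | 0.0365 | 0.0521 | 0.0348 | 0.0479 |

*Table 2. Appearance probabilities at the first oscillation maximum.*

### A. One baseline

The left side of Eq. (14) is below $0.09$ at the shorter baseline and below $0.16$ at the longer one. The pair of probabilities from either experiment alone can therefore be faked.

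### B. Two baselines

The left side of Eq. (19) is $0.020$ for both signs of $\delta$, against the limit $0.0114$. The two sides of Eq. (20) are

$$0.0161\ \text{ and }\ 0.0049\quad(\delta=-\pi/2),\qquad 0.0205\ \text{ and }\ 0.0038\quad(\delta=+\pi/2).$$

The errors in Table 2 change the difference of the two sides by at most $0.0013$ in each test. Both inequalities are violated.

Suppose the two shapes differ by 5%, in the sense that $\varepsilon_1=0.05\,\Phi_1$. By Eq. (21), $P_1$ and $\bar P_1$ each move by less than $0.002$. The margin in Eq. (20) shrinks by less than $0.004$, so the violation remains.

Three probabilities already suffice. Including the errors in Table 2, Eq. (16) gives the following limits.

| $\delta$ | Input | CP-conserving limit | Limit with $\Phi_k\to1.5\,\Phi_k$ | Actual value |
|---|---|---|---|---|
| $-\pi/2$ | $\bar P_1,\ P_2$ | $P_1\le0.050$ | $P_1\le0.059$ | 0.0611 |
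| $+\pi/2$ | $\bar P_2,\ P_1$ | $\bar P_1\le0.042$ | $\bar P_1\le0.050$ | 0.0521 |

*Table 3. The three-probability test.*

The fourth column allows the competing model any real potential matrix whose spread is up to 50% larger than the standard one. Even then, no number of additional neutrinos reproduces the data without genuine CP violation.

## VIII. Conclusion

We have replaced the first-order separation of genuine and matter-induced CP asymmetries by exact results that hold for any mass spectrum and any number of neutrinos.

- The matter part, its nonlinear remainder and its residue after an $n$-baseline subtraction obey the sharp bounds (7)–(11). These remove the linearity assumption from the tests of Refs. [8,11].
- The data that matter can fake are exactly the values of functions in $\mathcal B$. The criterion is a semidefinite program with the error bound (6). For two and three probabilities it takes the closed forms (14) and (15).
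- The linear inequality (17) lowers the threshold for HK- and DUNE-like baselines to about half a percent. The three-flavor signal at maximal CP violation exceeds it by a factor of more than three.

The necessary conditions hold in all the models of Sec. II, and Theorem 2 is sharp already for three standard flavors in nonuniform matter. Sufficiency and optimality in Theorems 1, 3 and 4 refer to the full class, in which only the strength of the potential is prescribed. The construction in Theorem 1 lets many states feel the potential, so narrower classes of models may obey stronger conditions.

Some bound on the strength is indispensable. If the $\Phi_k$ could be rescaled without limit, Theorem 1 would allow any finite data set to be approximated by a CP-conserving model. We have not estimated experimental sensitivities. They could be obtained by using $\mathcal B$ as the null hypothesis in an analysis like that of Ref. [11].

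## Appendix

We derive Table 2 with an error bound. The standard parametrization gives

$$S_{e\mu}=c_{23}S'_{12}+s_{23}e^{-i\delta}S'_{13},\qquad S'=e^{-i(H_0+H_1)},$$

up to an overall phase. Here

$$H_0=\pi|v\rangle\langle v|+z|1\rangle\langle1|+\gamma|2\rangle\langle2|,\qquad H_1=\eta\bigl(|u\rangle\langle2|+|2\rangle\langle u|\bigr),$$

with $u=(c_{13},0,-s_{13})$ and $v=(s_{13},0,c_{13})$. The constants are

$$\gamma=0.03\pi\cos2\theta_{12}=0.03638,\qquad \eta=0.03\pi s_{12}c_{12}=0.04347 .$$

On the span of $|1\rangle$ and $|3\rangle$, the eigenvalues of $H_0$ are

$$E_\pm=\tfrac12(\pi+z\pm\omega),\qquad \omega^2=\pi^2-2\pi z\cos2\theta_{13}+z^2 .$$

From $\langle1|u\rangle=c_{13}$ and $\langle1|H_0|u\rangle=zc_{13}$ we find

$$\langle1|e^{-iH_0t}|u\rangle=c_{13}\sum_\pm p_\pm e^{-iE_\pm t},\qquad p_+=\frac{z-E_-}{\omega},\quad p_-=1-p_+ .$$

To first order in $\eta$, and exactly in $z$,

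$$|S_{e\mu}|^2=\tfrac12\bigl|Y-ie^{-i\delta}X\bigr|^2,$$

where

$$X=\frac{\pi\sin2\theta_{13}}\omega\sin\frac\omega2,\qquad Y=\eta c_{13}\sum_\pm p_\pm\,e^{-i(E_\pm+\gamma-z)/2}\,\frac{\sin[(E_\pm-\gamma)/2]}{(E_\pm-\gamma)/2}.$$

Antineutrinos have $z=-\Phi_k$ and $\delta\to-\delta$. The values needed are:

| $z$ | $-0.70$ | $-0.15$ | $0.15$ | $0.70$ |
|---|---|---|---|---|
| $X$ | 0.22789 | 0.27981 | 0.30658 | 0.35141 |
| $\mathrm{Re}\,Y$ | 0.04222 | 0.04297 | 0.04292 | 0.04199 |

In all four cases $|\mathrm{Im}\,Y|<10^{-3}$.

The element $S'_{13}$ contains only even orders in $\eta$, and $S'_{12}$ contains only odd orders. Because the evolution is unitary, the Dyson remainder starting at order $r$ has norm at most $\eta^r/r!$. The error in $S_{e\mu}$ is therefore at most

$$\frac1{\sqrt2}\Bigl(\frac{\eta^2}2+\frac{\eta^3}6\Bigr)<6.8\times10^{-4}.$$

All the amplitudes have modulus below $0.28$. The error in each probability is thus below $4\times10^{-4}$, and below $5\times10^{-4}$ after rounding.
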